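\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Monotone twist maps and sharp Dowker-type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The areas and perimeters of the extremal polygons inscribed in or circumscribed about an oval are concave or convex functions of the number of sides. Albers and Tabachnikov derived this, for all rotation numbers, from the strict convexity of Mather's $\beta$-function. We find an explicit modulus of convexity for the $\beta$-function of any monotone twist map, and use it to determine how close to equality the four classic inequalities can come. For a $C^r$ oval and $q$-gons that make $p$ turns, the gap is at least $c\,p^3q^{-4}\exp(-Cq(p/q)^{r/2-1})$. Up to the two constants, this is optimal for every $r\ge2$. For $r\le4$, an arithmetic refinement is optimal, on a logarithmic scale, at every small rotation number.
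\end{abstract}

\section{Introduction}

Let $\g$ be an oval, by which we mean a closed convex $C^2$ curve of positive curvature, and let $x$ be the direction of its tangent. An increasing sequence with $x_{i+q}=x_i+2\pi p$ determines an inscribed and a circumscribed $q$-gon making $p$ turns. Write $P_{p,q}$ and $R_{p,q}$ for the greatest area and perimeter of the inscribed ones, and $Q_{p,q}$ and $S_{p,q}$ for the least area and perimeter of the circumscribed ones. Areas are counted with multiplicity. The steps $x_{i+1}-x_i$ are less than $2\pi$ in the case of $R$ and less than $\pi$ otherwise. We set $P_{p,2p}=0$ and $Q_{p,2p}=S_{p,2p}=\infty$.

Dowker \cite{Do}, Moln\'ar \cite{Mo} and Eggleston \cite{Eg} proved that $-P_{1,q}$, $Q_{1,q}$, $-R_{1,q}$ and $S_{1,q}$ are convex in $q$. Albers and Tabachnikov \cite{AT} identified each of $-P,Q,-R,S$, up to a multiple of $p$, with the minimal action $T_{p,q}=q\beta(p/q)$ of a billiard-type twist map. Their main inequality, valid for any monotone twist map, says that the \emph{defect}
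$$
D_{p,q}=T_{p,q-1}+T_{p,q+1}-2T_{p,q}
$$
is positive. This article is about how small the defect can be.

\begin{theorem}\label{thm:twist}
Let $F$ be a $C^1$ monotone twist map. Write $F^b(x_0,y_0)=(x_b,y_b)$ and $\Lambda_b=\sup|\partial x_b/\partial y_0|$. Let $\om_1<a/b<\om_2$ lie in the twist interval, with $a,b\in\Z$, $b\ge1$, and let $\sigma_i$ be the slope of a support line of $\beta$ at $\om_i$. Then
\begin{equation}\label{eq:modulus}
\sigma_2-\sigma_1\ge\frac{b}{2\Lambda_b}\,(\om_2-\om_1),
\end{equation}
and the constant $2$ cannot be decreased. If $p\ge1$, $q\ge2$ and $p/(q\pm1)$ lie in the twist interval, then
\begin{equation}\label{eq:general}
D_{p,q}\ge\frac{p^2}{4q^2\Lambda_q}.
\end{equation}
For rotation numbers in a compact subinterval $J$, one may replace $\Lambda_b$ by $C(F,J)^b$.
\end{theorem}

This applies to each of the twist maps in \cite{AT}, including wire and magnetic billiards. For the shear $(x,y)\mapsto(x+y,y)$ one has $\Lambda_q=q$ and $D_{p,q}=p^2/(q^3-q)$, so (\ref{eq:general}) is attained up to a bounded factor.

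For the four classic problems we can say much more. Given a real $r\ge2$, let $\OO_r(K)$ be the class of ovals whose radius of curvature $\rho(x)$ satisfies $\rho\ge1/K$ and $\|\rho\|_{C^{r-2}}\le K$. Every $C^r$ oval is in such a class. Put
$$
\om=\frac pq,\qquad \lambda=\om^{r/2-1},\qquad I=\Big(\frac p{q+1},\frac p{q-1}\Big),
$$
and let $m/s$ be the fraction in $I$ with the least denominator. In the next two theorems $D_{p,q}$ is any one of the four defects.

\begin{theorem}\label{thm:lower}
There are $c,C>0$, depending only on $r$ and $K$, such that for all $\g\in\OO_r(K)$, $p\ge1$ and $q>2p$,
$$
D_{p,q}\ge c\,\frac{p^3}{q^4}\,\max\Big\{e^{-Cq\lambda},\ \frac1m\,e^{-Cs\lambda}\Big\}.
$$
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $D^{\min}_{p,q}$ be the infimum of $D_{p,q}$ over $\OO_r(K)$. For $K\ge K_0(r)$ and $p/q\le\om_0(r)$ the following holds, with positive constants depending only on $r$ and $K$.
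\begin{enumerate}
\item[(a)] If $p$ divides $q-1$, then $D^{\min}_{p,q}\le C\,p^3q^{-4}e^{-cq\lambda}$.
\item[(b)] If $r\le4$, then for all coprime $p,q$,
$$
c\,(\log q+s\lambda)\le-\log D^{\min}_{p,q}\le C\,(\log q+s\lambda).
$$
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] If $r<4$ and $\varepsilon_q\to0$, then there is a single $C^r$ oval with $D_{1,q}\le\exp(-\varepsilon_q\,q^{2-r/2})$ for infinitely many $q$.
\end{enumerate}
\end{theorem}

For ordinary convex $q$-gons, the optimal lower bound is therefore $cq^{-4}$ for $C^4$ ovals, $e^{-C\sqrt q}$ for $C^3$ ovals, and $e^{-Cq}$ for $C^2$ ovals. Below $C^4$ there is no polynomial bound. For $r\ge4$, the bound $cp^3/q^4$ persists as long as $p\le q^{(r-4)/(r-2)}$, and this exponent cannot be raised.

Here is the closest earlier work that we know. For smooth ovals, the expansion of $\beta$ at zero \cite{MM,BBN,BBF} gives the asymptotics of $D_{p,q}$ when $p$ is small compared with $q$. In particular, the order $q^{-4}$ for the two areas, with $p=1$ and $r=4$, already follows from Ludwig's two-term formulas \cite{Lu}. Such expansions give nothing once the defect is smaller than their remainder. The inequalities of \cite{BBS} compare the values of $\beta$ with those for a disc. For geodesics on the torus, Klempnauer and Schr\"oder \cite{KS} proved strong convexity of the stable norm at KAM tori, and flatness in hyperbolic directions. Our lower bounds need no hypothesis on the dynamics.

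We borrow several ideas. Theorem \ref{thm:twist} starts from the vertical ordering of weak KAM solutions, due to Arnaud and Zavidovique \cite{AZ}. In the proof of Theorem \ref{thm:lower}, the interpolating vector fields of Gelfreich and Vieiro \cite{GV} supply approximate Jacobi fields. The examples are resonant perturbations in the style of Herman \cite{He}. Their mechanism, the exponentially weak interaction of kinks, is familiar from the Frenkel--Kontorova model \cite{AL}.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

\section{Monotone twist maps and the modulus of convexity}\label{sect:twist}

We use a setting that allows ovals of class $C^2$. Let $H$ be a $C^1$ function on the strip $\Sigma=\{\om_-<x'-x<\om_+\}$, with $H(x+1,x'+1)=H(x,x')$ and with a continuous mixed derivative $w=-H_{12}>0$. Subscripts on $H$ denote partial derivatives. We assume that the equation $H_2(x,x')+H_1(x',x'')=0$ defines a homeomorphism $F:(x,x')\mapsto(x',x'')$ of $\Sigma$. The second canonical coordinate is $y=-H_1(x,x')$. We call $(x,x')$ an edge and $x'-x$ its step. The twist condition gives
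\begin{equation}\label{eq:cross}
H(x,x')+H(z,z')<H(x,z')+H(z,x')\qquad\text{if } x<z,\ x'<z'.
\end{equation}

The number $T_{p,q}$ is the infimum of $\sum_{i=1}^qH(x_{i-1},x_i)$ over sequences with $x_{i+q}=x_i+p$. We quote three facts from Aubry--Mather theory \cite{Ba,MF}.
\begin{itemize}
\item The infimum is attained on an orbit, every segment of which minimizes the action among segments with the same ends and the same number of edges.
\item $T_{p,q}=q\beta(p/q)$ for a convex function $\beta$.
\item (Aubry's lemma.) Two distinct minimizing orbits, infinite in at least one common direction, cross at most once. An equality $x_i=z_i$ counts as a crossing.
\end{itemize}
They are usually stated for $\Sigma=\R^2$; the next proof also transfers them to a strip. The lemma is essentially known \cite{AZ,Za}, but we need it in the present generality.

\begin{lemma}\label{lm:kam}
Let $t\mapsto\sigma t-\alpha$ be a support line of $\beta$ at $\om\in(\om_-,\om_+)$. There are a Lipschitz function $u$ with $u(x+1)=u(x)+\sigma$, and an increasing map $g$ with $g(x+1)=g(x)+1$ and rotation number $-\om$, such that:
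\begin{enumerate}
\item[(i)] $u(x)-u(z)\le H(z,x)+\alpha$ on $\Sigma$, with equality for $z=g(x)$;
\item[(ii)] $\dots,g^2(x),g(x),x$ is an orbit, and $u'(x)=H_2(g(x),x)$ almost everywhere;
\item[(iii)] each periodic minimizer of rotation number $\om$, read backwards, is an orbit of $g$.
\end{enumerate}
If $g_1,g_2$ correspond to $\om_1<\om_2$, then $g_2\le g_1$.
\end{lemma}

The map $g$ may be discontinuous. As for any increasing map of degree one,
\begin{equation}\label{eq:rot}
|g^N(x)-x+N\om|\le1,
\end{equation}
and $g^b(x)-x+a$ has the sign of $a-b\om$ whenever the latter is nonzero.

\proof
Suppose first that $\Sigma=\R^2$ and that $w$ lies between two positive constants, so that $H$ grows quadratically in $x'-x$. The discrete weak KAM theorem \cite[Chapter 1]{Za} states that, for a continuous function $k(z,x)$ on the square of a compact metric space, there are a continuous $v$ and a constant $\alpha'$ with $v(x)=\min_z(v(z)+k(z,x))+\alpha'$. Apply it on the circle to $k(z,x)=\min_{j\in\Z}(H(z+j,x)-\sigma(x-z-j))$. Then $u=v+\sigma x$ satisfies
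$$
u(x)=\min_z\,(u(z)+H(z,x))+\alpha',
$$
and so is Lipschitz. Call a minimizing $z$ a predecessor of $x$, and let $g$ be a periodic choice of predecessors.

At $x$, the function $u$ is touched from above by $H(g(x),\cdot)+\text{const}$. At a predecessor $z$ of $x$, it is also touched from below by $-H(\cdot,x)+\text{const}$. Hence $u'(z)=H_2(g(z),z)=-H_1(z,x)$. This proves (ii). It also shows that $z$ determines $x$ and has only one predecessor. Together with (\ref{eq:cross}), this makes $g$ strictly increasing.

Let $-\om'$ be the rotation number of $g$. Summing over periodic sequences gives $\beta(t)\ge\sigma t-\alpha'$ for all $t$. Closing up long orbits of $g$, at bounded cost, gives equality at $\om'$. If equality holds at a rational $t$, then the corresponding periodic minimizers consist of predecessors. They are thus orbits of $g$, and $t=\om'$. So the line touches $\beta$ only at $\om'$. Hence $\alpha'=\alpha$ and $\om'=\om$, and (i) and (iii) follow.

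In the general case, take a compact interval $J\subset(\om_-,\om_+)$ with $\om$ in its interior. Choose $N$ so that the strip $\Sigma_1=\{{\rm dist}(x'-x,J)\le1/N\}$ lies in $\Sigma$. Choose closed substrips of finite width
$$
\Sigma_0\supset\bigcup_{j=0}^NF^j(\Sigma_1),\qquad \Sigma'\supset\Sigma_0\cup F(\Sigma_0).
$$
Extend $w|_{\Sigma'}$ continuously and periodically to the plane, between two positive constants, and extend $H|_{\Sigma'}$ by integration. The new map preserves the two ends of the cylinder, and its first $N$ iterates agree with those of $F$ on $\Sigma_1$. Consider a map $g$ of the new problem, for a rotation number in $J$. By (\ref{eq:rot}), among $N$ consecutive edges of $g$ one is not above $\Sigma_1$ and one is not below it. Hence all edges $(g(x),x)$ lie in $\Sigma_0$. Since $\Sigma'$ can be arbitrarily large, the two problems have the same periodic minimizers and the same $\beta$ on $J$.

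It remains to check (i) outside $\Sigma'$. For almost every $z$, the $z$-derivative of $u(z)+H(z,x)$ is $H_1(z,x)-H_1(z,z^+)$, where $(z,z^+)=F(g(z),z)\in\Sigma'$. So this function decreases as $(z,x)$ moves towards $\Sigma'$, and (i) follows.

Finally, orbits of $g_1,g_2$ are minimizing by (i). If $g_2(x)>g_1(x)$, the two orbits of $x$ would cross again because $\om_1<\om_2$. This contradicts Aubry's lemma.
\proofend

The main observation is that $\sigma_2-\sigma_1$ is the area between the graphs of $u_1'$ and $u_2'$, and that $F^{-b}$ pulls these graphs apart by a definite amount on average.

\begin{lemma}\label{lm:key}
Let $\om_1<a/b<\om_2$ and $0<\kappa\le\infty$. Suppose that for all $x$
\begin{equation}\label{eq:hyp}
\min\{\kappa,\ g_1^b(x)-g_2^b(x)\}\le\Lambda\int_{g_2(x)}^{g_1(x)}w(z,x)\,dz.
\end{equation}
Then $\sigma_2-\sigma_1\ge\min\{\kappa,\,b(\om_2-\om_1)\}/(2\Lambda)$.
\end{lemma}

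\proof
Let $G$ be increasing, of degree one, with rotation number $\delta>0$, and let $z_j=G^j(0)$. On $[z_j,z_{j+1}]$ we have $G(x)-x\ge z_{j+1}-x$. The function $\phi(d)=\int_0^d\min\{\kappa,t\}\,dt$ is convex, so
$$
\int_0^{z_N}\min\{\kappa,G(x)-x\}\,dx\ge\sum_{j<N}\phi(z_{j+1}-z_j)\ge N\phi(z_N/N).
$$
Divide by $z_N$ and let $N\to\infty$:
\begin{equation}\label{eq:mean}
\int_0^1\min\{\kappa,|G(x)-x|\}\,dx\ge\frac{\phi(\delta)}{\delta}\ge\frac12\min\{\kappa,\delta\}.
\end{equation}
By reflection, the same holds for rotation number $-\delta$.

Put $G_i=g_i^b+a$, $\delta_i=|a-b\om_i|$ and $\kappa_i=\kappa\delta_i/(\delta_1+\delta_2)$. Since $G_2(x)<x<G_1(x)$, the left side of (\ref{eq:hyp}) is at least $\sum_i\min\{\kappa_i,|G_i(x)-x|\}$. By (\ref{eq:mean}), its integral over $[0,1]$ is at least $\frac12\min\{\kappa,\delta_1+\delta_2\}$. The right side equals $\Lambda(u_2'-u_1')$ almost everywhere, so its integral is $\Lambda(\sigma_2-\sigma_1)$.
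\proofend

To pass from slopes to defects, note that $q\beta(p/q)$ differs locally from $\int(p-qt)_+\,d\beta'(t)$ by a linear function of $(p,q)$. Therefore
\begin{equation}\label{eq:tent}
D_{p,q}=\int_I\big(t-|p-qt|\big)\,d\beta'(t).
\end{equation}
The integrand is a tent function on $I$. Let $\theta$ be its value at $a/b\in I$, and let $[\om_1,\om_2]$ be the interval on which it is at least $\theta/2$. Then $\om_1<a/b<\om_2$, and
\begin{equation}\label{eq:pass}
D_{p,q}\ge\frac\theta2\,(\sigma_2-\sigma_1),\qquad \om_2-\om_1\ge\frac{|I|}2\ge\frac p{q^2}.
\end{equation}
Always $\theta\ge1/b$, and $\theta=p/q$ if $a/b=p/q$.

\paragraph{Proof of Theorem \ref{thm:twist}.}
The integral in (\ref{eq:hyp}) is the length of a vertical segment, whose ends are sent by $F^{-b}$ to points over $g_1^b(x)$ and $g_2^b(x)$. Since $F$ preserves area, $\sup|\partial x_{-b}/\partial y_0|=\Lambda_b$. So (\ref{eq:hyp}) holds with $\kappa=\infty$ and $\Lambda=\Lambda_b$. This gives (\ref{eq:modulus}), and (\ref{eq:pass}) with $(a,b)=(p,q)$ gives (\ref{eq:general}). For rotation numbers in $J$, the edges of $g_1,g_2$ lie in $\Sigma_0$. There $F^{-1}$ is Lipschitz and $w\ge c$, so we may take $\Lambda=C^b$.

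Finally, let $H=\frac12(x'-x)^2+k(\sin^2\pi x+\sin^2\pi x')$, for which $\Lambda_1=1$. Integer sequences give $\beta(\om)\le|\om|/2$ on $[-1,1]$, while $H\ge|x'-x|/2-o(1)$ uniformly as $k\to\infty$. Thus $\sigma_2-\sigma_1\to1$ for any $-1<\om_1<0<\om_2<1$, and the constant $2$ is optimal.
\proofend

\section{The four classic inequalities made quantitative}\label{sect:four}

In this section $\g\in\OO_r(K)$, and constants depend only on $r$ and $K$. The period of $x$ is now $2\pi$. Rotation numbers are still counted in turns, so only the constants of Section \ref{sect:twist} are affected.

\subsection{The four reflection laws}

The generating functions are those of \cite{AT}. For $R$ it is arc length minus chord length, and for $P$ it is the area between the arc and the chord. For $Q$ it is the area between the arc and its two tangent segments, and for $S$ it is the length of these segments minus that of the arc. The step $t=x'-x$ ranges over $(0,t_*)$, where $t_*=2\pi$ for $R$ and $t_*=\pi$ otherwise. Let $\delta(t)=\min\{t,t_*-t\}$.

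For either sign of $t$, write the chord in the frame at $\g(x)$ as
$$
Z(x,x')=B+iA=\int_x^{x'}\rho(z)e^{i(z-x)}dz,\qquad\text{and put}\quad A^*(x,x')=A(x',x).
$$
The two tangent segments have lengths $A^*/|\sin t|$ and $A/|\sin t|$. In all four cases
$$
-H_1(x,x')=\mu(x)Y(x,x'),\qquad H_2(x,x')=\mu(x')Y(x',x),
$$
with the following data (compare \cite[Section 3]{AT}):
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&\mu&Y&w\\ \hline
R&\rho&1-{\rm sgn}(t)B/|Z|&\rho(x)\rho(x')AA^*/|Z|^3\\
P&\rho&A/2&\frac12\rho(x)\rho(x')\sin t\\
Q&1&(A^*)^2/(2\sin^2t)&AA^*/\sin^3t\\
S&1&A^*/(1+\cos t)&(A+A^*)/((1+\cos t)\sin t)
\end{array}
$$
The function $Y$ is $C^1$ for $0<|t|<t_*$. It increases with $|t|$, from $0$ to a limit $Y_{\max}(x)\le\infty$ that is the same for both signs of $t$. So the reflection law
\begin{equation}\label{eq:law}
Y(x_i,x_{i+1})=Y(x_i,x_{i-1})
\end{equation}
defines a $C^1$ diffeomorphism $F$ of the strip. Its linearization is the Jacobi equation
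\begin{equation}\label{eq:jac}
({\mathcal J}\eta)_i:=w_i\eta_{i+1}+w_{i-1}\eta_{i-1}-d_i\eta_i=0,
\end{equation}
where $w_i=w(x_i,x_{i+1})$ and $d_i=\mu(x_i)\big(Y_1(x_i,x_{i-1})-Y_1(x_i,x_{i+1})\big)$. We write $t_i=x_{i+1}-x_i$.

\begin{lemma}\label{lm:lip}
One has $w\ge c\,\delta(t)$, and $w\asymp t$ for $t\le\pi/2$. Along every orbit,
$$
t_i\asymp t_{i-1},\qquad t_*-t_i\asymp t_*-t_{i-1},\qquad w_i\asymp w_{i-1},\qquad |d_i|\le Cw_i.
$$
In particular, $F^{\pm1}$ are Lipschitz on the whole strip.
\end{lemma}

\proof
We have $A\asymp A^*\asymp1-\cos t$ and $|Z|\asymp|\sin(t/2)|$. Also $\partial_xZ=-\rho(x)-iZ$ and $\partial_xA^*=-\rho(x)\sin t$.

For $R$ and $P$ this gives $w\asymp\delta(t)$. Integrating, $Y\asymp t^2$ and $Y_{\max}-Y\asymp(t_*-|t|)^2$, so (\ref{eq:law}) yields the three comparisons. For $R$ we have $|\partial_x\arg Z|=|\rho A/|Z|^2-1|\le C$, whence $|Y_1|\le CA/|Z|\le C\delta(|t|)$. For $P$ we have $Y_1=-B/2$, whence $|d_i|\le C|\g(x_{i+1})-\g(x_{i-1})|\le C\delta(t_i)$.

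For $Q$ and $S$ we get $Y\asymp\tan^2(t/2)$, $w\asymp t/(\pi-t)^3$ and $|Y_1|\le C|t|/(\pi-|t|)^3$. The claims follow again from (\ref{eq:law}).
\proofend

\subsection{Small rotation numbers}

\begin{lemma}\label{lm:steps}
For small $\om$, the map $g$ of Lemma \ref{lm:kam} satisfies $x-g(x)\asymp\om$. In particular, this holds for the steps of periodic minimizers. The constants depend only on the upper and lower bounds for $\rho$.
\end{lemma}

\proof
The value $H(x,x')$ is the integral of $w(z,z')$ over $x<z<z'<x'$. So $H\ge ct^3$ everywhere, and $H\le Ct^3$ for $t\le\pi/2$. Jensen's inequality and equally spaced sequences give $\beta(\om)\asymp\om^3$. Hence $\sigma\asymp\om^2$, because $\beta(\om)\le\sigma\om\le\beta(2\om)$. It follows that $\alpha=\max_t(\sigma t-\beta(t))\asymp\om^3$.

Let $(x,x')$ be an edge of $g$ with step $t$ and midpoint $z$. By Lemma \ref{lm:kam}(i),
$$
\alpha\ge H(x,x')-H(x,z)-H(z,x')=\int_x^z\!\!\int_z^{x'}w\ge ct^3.
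$$
So $t\le C\om$. For two consecutive edges, with steps $t$ and $t'$, the same lemma gives
$$
\alpha\le H(x,x'')-H(x,x')-H(x',x'')\le Ctt'(t+t').
$$
So $t,t'\ge c\om$.
\proofend

Smoothness beyond $C^2$ enters only through the next lemma.

\begin{lemma}\label{lm:growth}
Fix $M>1$, let $\om$ be small, and put $\lambda=\om^{r/2-1}$. If an orbit $x_0,\dots,x_k$ has steps in $[\om/M,M\om]$, then every solution of (\ref{eq:jac}) with $\eta_0=0$ satisfies
$$
|\eta_k|\le Ck\,e^{Ck\lambda}|\eta_1|,\qquad C=C(r,K,M).
$$
The same holds backwards in time.
\end{lemma}

\proof
For $r=2$ this follows from Lemma \ref{lm:lip}. Let $r>2$, and fix an integer $N\ge r/2$. Prolong the orbit by $N+1$ steps each way; the steps remain $\asymp\om$. Let $\xi_i$ be the derivative at $i\om$ of the polynomial of degree at most $2N$ through the points $(j\om,x_j)$, $|j-i|\le N$. Thus $\xi_i=\om^{-1}\sum_{|j|\le N}a_jx_{i+j}$, with coefficients that depend only on $N$. We claim that
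\begin{equation}\label{eq:approx}
\xi_i\asymp1,\qquad ({\mathcal J}\xi)_i=O(\om\lambda^2).
\end{equation}
The claim is local, so we take $i=0$ and $x_0=0$.

\emph{Step 1.} Suppose that $\rho$ is smooth near $0$, with bounds on all its derivatives. The table shows that $Y(x,x+t)=t^2U(x,t)$ with $U$ smooth and positive. Taking square roots in (\ref{eq:law}), we get
$$
x_{j+1}=\Psi(x_{j-1},x_j),\qquad \Psi(z,x)=2x-z+(x-z)^2\,V(x,x-z),
$$
with $V$ smooth. In the coordinates $(x,(x-z)/\om)$, this map is the identity plus $\om$ times a map with bounded derivatives. By induction, the $l$-th differences of $x_j$ are $O(\om^l)$ for each fixed $l$.

Let $X$ be the interpolating polynomial with $X(j\om)=x_j$ for $|j|\le N+1$. By Newton's formula, its derivatives are bounded for $|t|\le(N+1)\om$. Hence $\xi_j=X'(j\om)+O(\om^{2N})$ for $|j|\le1$, and $\xi_0=t_0/\om+O(\om)\asymp1$. The function
$$
X(t+\om)-\Psi(X(t-\om),X(t))
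$$
has bounded derivatives and vanishes at the $2N+1$ points $j\om$, $|j|\le N$. By Rolle's theorem, its derivative at $0$ is $O(\om^{2N})$. Since $\Psi_1=-w_{-1}/w_0$ and $\Psi_2=d_0/w_0$ there, we get $({\mathcal J}\xi)_0=O(\om^{2N+1})$.

\emph{Step 2.} In general, let $\tilde\rho$ be the Taylor polynomial of $\rho$ at $0$ of degree $\lfloor r-2\rfloor$. Then $\rho-\tilde\rho=O(\lambda^2)$ for $|x|\le C\om$. Consider $A/\om^2$, $A^*/\om^2$ and $B/\om$ as functions of $(x/\om,x'/\om)$, in the region $|x|\le C\om$, $|t|\asymp\om$. They are linear in $\rho$, and their $C^1$ norms are at most $C\sup|\rho|$. The ratio $Y/\om^2$ is a smooth function of these three, of $t/\om$ and of $\om$. Therefore
$$
Y-\tilde Y=O(\om^2\lambda^2),\qquad \nabla Y-\nabla\tilde Y=O(\om\lambda^2).
$$
Let $\tilde x_j$ be the orbit of $\tilde Y$ with the same $x_0,x_1$. Since $|\tilde Y_2|\asymp\om$ and $\tilde Y_1=O(\om)$, induction in (\ref{eq:law}) gives $x_j-\tilde x_j=O(\om\lambda^2)$ for $|j|\le N+1$. Hence $\xi_j-\tilde\xi_j=O(\lambda^2)$ for $|j|\le1$. The coefficients of ${\mathcal J}/\mu$ are made of first derivatives of $Y$, and $\tilde Y$ has bounded second derivatives. So these coefficients are $O(\om)$, and they differ for the two orbits by $O(\om\lambda^2)$. Now (\ref{eq:approx}) follows from Step 1 applied to $\tilde\rho$.

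\emph{Step 3.} Put $\zeta_i=\eta_i/\xi_i$ and $W_i=\om^{-1}w_i(\xi_i\eta_{i+1}-\xi_{i+1}\eta_i)$. Then
$$
|\zeta_{i+1}-\zeta_i|\le C|W_i|,\qquad |W_i-W_{i-1}|=\om^{-1}|\eta_i({\mathcal J}\xi)_i|\le C\lambda^2|\zeta_i|.
$$
Thus $|W_i|+\lambda|\zeta_i|$ grows at most by a factor $1+C\lambda$ at each step. So $|W_i|\le Ce^{Ci\lambda}|\eta_1|$, and summation gives the result. The argument is symmetric in time.
\proofend

\subsection{Proof of Theorem \ref{thm:lower}}

If $q=2p+1$, there is nothing to prove for $Q$ and $S$. For $P$, formula (\ref{eq:tent}) then holds with $\ge$, since $\beta(t)\le t\,{\rm Area}(\g)$ and $T_{p,2p}=p\,{\rm Area}(\g)$. So we may always use (\ref{eq:pass}).

Let $(a,b)$ be $(p,q)$ or $(m,s)$, and take $\om_1,\om_2$ as in (\ref{eq:pass}). They lie in $[\frac34\om,\frac32\om]$, and $b(\om_2-\om_1)\le3\om$. In the two cases $\theta=\om$ and $\theta\ge1/s\ge c\,\om/m$, respectively. It therefore suffices to prove that
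\begin{equation}\label{eq:goal}
\sigma_2-\sigma_1\ge c\,\om\,(\om_2-\om_1)\,e^{-Cb\lambda}.
\end{equation}
Fix $x$, and put $\Delta=g_1(x)-g_2(x)\ge0$.

Suppose first that $\om$ is below a small constant. By Lemma \ref{lm:steps}, the steps of $g_1,g_2$ lie in $[2\om/M,M\om/2]$ for a fixed $M\ge2$. Put $\kappa=\om/(2M)$, and let $\Gamma=Cb\,e^{Cb\lambda}$ be the bound from Lemma \ref{lm:growth}. We claim that
$$
\min\{\kappa,\ g_1^b(x)-g_2^b(x)\}\le\Gamma\Delta.
$$
We may assume $\Gamma\Delta<\kappa$. Consider the backward orbit with $x_0=x$ and $x_{-1}=z$, and move $z$ from $g_1(x)$ to $g_2(x)$. As long as $|x_{-k}-g_1^k(x)|\le\kappa$ for all $k\le b$, Lemma \ref{lm:growth} applies and gives $|\partial x_{-k}/\partial z|\le\Gamma$. These distances therefore stay at most $\Gamma\Delta<\kappa$, which proves the claim. The integral in (\ref{eq:hyp}) is at least $c\,\om\Delta$. So Lemma \ref{lm:key}, with $\Lambda=C\Gamma/\om$, gives (\ref{eq:goal}).

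Now suppose that $\om\ge c$, so that $\lambda\asymp1$. We have $c\le\om_1<a/b\le\frac12-\frac1{2b}$. By (\ref{eq:rot}), the mean of the first $\lceil Cb\rceil$ steps of the $g_1$-orbit of $x$ lies in $[c,\pi-1/b]$. By Lemma \ref{lm:lip}, the first step $t=x-g_1(x)$ then satisfies $\delta(t)\ge e^{-Cb}$. Since $w\ge c\,\delta$ and $\delta$ is concave and nonnegative, the integral in (\ref{eq:hyp}) is at least $c\,e^{-Cb}\Delta$. Lemma \ref{lm:lip} also gives $g_1^b(x)-g_2^b(x)\le e^{Cb}\Delta$. So Lemma \ref{lm:key}, with $\kappa=\infty$, gives (\ref{eq:goal}).
\proofend

\section{Ovals with small defects}

\subsection{Corrugated circles}

Let $n$ and $\ell$ be large integers, and let $\tau=2\pi/n$. From now on $x$ is a rescaled angle, of period $n$. Put
$$
f(x)=\ell^{-2}\chi(x)\sin^2\pi x.
$$
Here either $\chi\equiv1$, or $\chi\ge0$ is a smooth $n$-periodic cutoff of fixed profile, equal to $1$ on $[-\frac14,M+\frac14]$ and to $0$ on $[M+\frac34,n-\frac34]$, where $M\le n/2$ is an integer.

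For $P$ and $R$, take the oval with polar radius $h=1-\tau^2f(x)$ at the polar angle $\tau x$. For $Q$ and $S$, take the oval with support function $h=1+\tau^2f(x)$ at the normal angle $\tau x$. The perturbation of the unit circle is $O(\ell^{-2})$ in $C^2$ and $O(n^{r-2}\ell^{-2})$ in $C^r$. So the oval lies in a fixed class $\OO_r(K_0)$ if $\ell\ge cn^{r/2-1}$.

All rotation numbers below are $\asymp1/n$. By Lemma \ref{lm:steps}, the steps of the minimizers lie in $[1/C_0,C_0]$ for an absolute constant $C_0\ge2$. We only use sequences with such steps.

Let $t=x'-x$, and let $h,h'$ and $v,v'$ be the values of $h$ and $f$ at $x,x'$. Up to a term $\psi(x')-\psi(x)$, the generating functions are
$$
\begin{aligned}
P:&\quad \tfrac12(\tau t-hh'\sin\tau t),\\
R:&\quad \tau t-\big((h-h')^2+4hh'\sin^2\tfrac{\tau t}2\big)^{1/2},\\
Q:&\quad \tfrac14(h+h')^2\tan\tfrac{\tau t}2-\tfrac14(h-h')^2\cot\tfrac{\tau t}2-\tfrac{\tau t}2,\\
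S:&\quad (h+h')\tan\tfrac{\tau t}2-\tau t.
\end{aligned}
$$
Each equals $\tau^3G(t,v,v')$, where $G$ is smooth in $(t,v,v',\tau)$ up to $\tau=0$. At $\tau=0$,
$$
G=\frac{t^3}{12}+\frac{t(v+v')}2\quad(P,S),\qquad G=\frac{t^3}{24}+\frac{t(v+v')}2-\frac{(v-v')^2}{2t}\quad(Q,R).
$$
So $G_{tt}$, $G_v$ and $G_{v'}$ are all $\asymp1$. Define
$$
L(x,x')=G(t,v,v')-G(1,0,0)-G_t(1,0,0)(t-1).
$$
From now on ``action'' refers to $L$, and $E_{p,q}$ is its minimal value. The discarded terms contribute a linear function of $(p,q)$, so $D_{p,q}=\tau^3(E_{p,q-1}+E_{p,q+1}-2E_{p,q})$. We have
\begin{equation}\label{eq:L}
L(x,x')\asymp(t-1)^2+f(x)+f(x').
\end{equation}
In particular, a sequence of consecutive integers is an orbit of zero action.

Call a point \emph{pinned} if it is within $1/8$ of an integer at which $\chi=1$. Call it \emph{free} if it lies in the arc $[M+\frac34,n-\frac34]$ on which $\chi=0$. If each of $x,x'$ is pinned or free, the Hessian of $L$ satisfies
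\begin{equation}\label{eq:hess}
d^2L(\xi,\xi')\asymp(\xi'-\xi)^2+\ell^{-2}\big(\chi(x)\xi^2+\chi(x')\xi'^2\big).
\end{equation}
Indeed, the terms $G_{tt}(\xi'-\xi)^2+G_vf''(x)\xi^2+G_{v'}f''(x')\xi'^2$ have this size. Since $|f'|\le C\ell^{-2}\chi$ at such points, the other terms are smaller by a factor $O(1/\ell)$.

A \emph{window} consists of $\ell$ consecutive edges inside $[-\frac14,M+\frac14]$ modulo $n$, or anywhere if $\chi\equiv1$. Call it \emph{calm} if its action is at most $\varepsilon_0/\ell$, where $\varepsilon_0$ is a small absolute constant.

\begin{lemma}\label{lm:decay}
\begin{enumerate}
\item[(i)] On a calm window, $|x_i-i-j|\le1/16$ for some fixed integer $j$.
\item[(ii)] Let $x_i$ and $x_i+\xi_i$ be finite orbits such that, for each $i$, the segment between them is entirely pinned or entirely free. Let $e_i$ be the right side of (\ref{eq:hess}) for $(\xi_i,\xi_{i+1})$. If a block $\mathcal B$ of consecutive edges has $k$ disjoint windows with pinned vertices on each side, then $\sum_{\mathcal B}e_i\le e^{-ck}\sum_{\rm all}e_i$.
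\item[(iii)] Let an orbit segment with at least $(2k+3)\ell$ edges have pinned vertices, with $|x_i-i-j|\le1/8$, and action $O(1/\ell)$. Keeping its ends fixed, one can make $x_i=i+j$ outside its first and last $k+1$ windows, at a cost of at most $C\ell^{-1}e^{-ck}$.
\end{enumerate}
\end{lemma}

\proof
(i) By (\ref{eq:L}), we have $\sum|t_i-1|\le C\sqrt{\varepsilon_0}$ and $\min_i\sin^2\pi x_i\le C\varepsilon_0$.

(ii) Number the windows outwards. Let $\mathcal B_j$ be the block between the two $j$-th windows, and let $\mathcal B_{k+1}$ be the whole orbit. Let $\phi_i$ equal $1$ on $\mathcal B_j$ and fall linearly to $0$ across these two windows. Subtract the equations of the two orbits, multiply by $\phi_i\xi_i$, and sum. This gives $\sum_i\mathcal H_i(\xi,\phi\xi)=0$, where $\mathcal H_i$ is the Hessian of $L$ averaged between the two $i$-th edges.

By (\ref{eq:hess}), the terms in $\mathcal B_j$ are at least $ce_i$. The terms in the two windows are at most $Ce_i$ in absolute value, by the Cauchy--Schwarz inequality and $|\phi_{i+1}-\phi_i|=1/\ell$. Hence $\sum_{\mathcal B_j}e_i\le C\sum_{\mathcal B_{j+1}\setminus\mathcal B_j}e_i$. So $\sum_{\mathcal B_j}e_i\le\frac C{C+1}\sum_{\mathcal B_{j+1}}e_i$, and we iterate.

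(iii) Apply (ii) to the orbits $x_i$ and $i+j$. Here $e_i\asymp L(x_i,x_{i+1})$. So the sum of the $e_i$ outside the first and last $k$ windows is at most $C\ell^{-1}e^{-ck}$. Now cut off $x_i-i-j$ linearly across the next window at each end, and use (\ref{eq:L}).
\proofend

\subsection{Kinks, and the proof of Theorem \ref{thm:sharp}(a)}

Let $\chi\equiv1$. A \emph{kink of length $N$} is a sequence that goes from an integer $j$ to $j+N$ in $N+1$ steps. A kink can be lengthened at no cost by appending consecutive integers. The equally spaced kink of length $\ell$ has action $O(1/\ell)$.

\begin{lemma}\label{lm:kink}
If $C\ell\le N\le np$, there is a kink of length $N$ with action at most $E_{p,np+1}+C\ell^{-1}e^{-cN/\ell}$. Consequently, given any kink of action $\mathcal E$ and any $N\ge C\ell$, there is a kink of length $N$ with action at most $\mathcal E+C\ell^{-1}e^{-cN/\ell}$.
\end{lemma}

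\proof
A kink of length at most $np$ extends to a sequence of type $(p,np+1)$ with the same action. Hence $E_{p,np+1}\le C/\ell$. For the same reason, the second claim follows from the first by taking $p$ large.

Take a minimizer of type $(p,np+1)$. Since $L$ has period $1$, it is also a minimizer for that period, with rotation number $np/(np+1)<1$. By Lemma \ref{lm:kam}(iii), its steps are less than $1$. So $x_i-i$ is decreasing, and it drops by $1$ over a period. It follows that the indices with $|x_i-i|\le1/8$ are consecutive, and that they represent all the pinned vertices. By (\ref{eq:L}), only $O(\ell)$ vertices in a period are not pinned.

Apply Lemma \ref{lm:decay}(iii) with $k=\lfloor N/(4\ell)\rfloor$. A period of the new sequence consists of consecutive integers and of one kink, of length at most $N/2+O(\ell)\le N$. Lengthen this kink to $N$.
\proofend

For parts (a) and (b) we take
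\begin{equation}\label{eq:ell}
\ell=\max\{\ell_0,\lfloor\varepsilon_1n^{r/2-1}\rfloor\},
\end{equation}
where $\ell_0$ is a large and $\varepsilon_1$ a small absolute constant. In both parts $n\asymp1/\om$, so $\ell\asymp1/\lambda$. We also use the circle. For it $\beta''(t)\le Ct$ near zero, so (\ref{eq:tent}) gives
\begin{equation}\label{eq:circle}
D^{\min}_{p,q}\le C\om^3/q.
\end{equation}

Let $q=np+1$. If $q\le C\ell$, then (a) follows from (\ref{eq:circle}). Otherwise take two copies of the kink from Lemma \ref{lm:kink} with $N=\lfloor np/2\rfloor$. They show that $E_{p,q+1}\le2E_{p,q}+C\ell^{-1}e^{-cq/\ell}$. Since $E_{p,q-1}=0$,
$$
D_{p,q}\le C\,\frac{\tau^3}{q}\cdot\frac q\ell\,e^{-cq/\ell}\le C\,\frac{\om^3}q\,e^{-c'q\lambda}.
$$
\proofend

\subsection{Proof of Theorem \ref{thm:sharp}(b)}

The upper bound on $-\log D^{\min}_{p,q}$ follows from Theorem \ref{thm:lower}. For the lower bound it suffices to prove
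\begin{equation}\label{eq:b}
D^{\min}_{p,q}\le Cq^3e^{-cs\lambda}.
\end{equation}
Indeed, the geometric mean of (\ref{eq:circle}) and (\ref{eq:b}), with weights $\frac45$ and $\frac15$, is at most $q^{-1/5}e^{-cs\lambda/5}$ for small $\om$. If $p=1$, then $s=q$, and (\ref{eq:b}) follows from (a).

Let $p\ge2$ and $n=\lfloor q/p\rfloor$. Then $I\subset(\frac1{n+1},\frac1n)$, so $m\ge2$. Take the cutoff $\chi$ with $M=\lfloor n/2\rfloor$. Since $r\le4$, (\ref{eq:ell}) gives $\ell\le\varepsilon_1n$.

\emph{Reduction to one polygon.} Let $bm-as=1$ with $0<b<s$. The fractions $a/b$ and $(m-a)/(s-b)$ are the neighbors of $m/s$ in the Farey sequence of order $s$. They lie in $[\frac1{n+1},\frac1n]$. By the choice of $s$, they lie outside $I$, on its two sides. So the semigroup generated by the lattice basis $(a,b)$, $(m-a,s-b)$ contains $(p,q)$, $(p,q\pm1)$ and $q(m,s)-(p,q)$.

Let $\Phi$ be the linear function that agrees with $T$ on this basis, minus $T$. By the convexity of $\beta$, it is homogeneous, superadditive and nonnegative on the semigroup. Therefore
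\begin{equation}\label{eq:farey}
D_{p,q}\le2\Phi(p,q)\le2q\,\Phi(m,s)=2q\tau^3\big(E_{a,b}+E_{m-a,s-b}-E_{m,s}\big).
\end{equation}

\emph{All vertices are pinned or free.} Let $x_i$ be a minimizer of type $(m,s)$. By Lemma \ref{lm:kam}(iii), its vertices are ordered like an orbit of the rotation by $m/s$. In particular, $x_{i+n}<x_i+n<x_{i+n+1}$. Choose any $x_i$ within $C_0$ of $-n/4$ modulo $n$, and consider the segment $x_i,\dots,x_{i+n}$.

Compare it with a sequence that drifts linearly onto the integers during its first $\lfloor n/8\rfloor$ steps, and off them during its last $\lfloor n/8\rfloor$ steps. Both drifts have size $O(1)$ and take place where $f=0$. So the segment has action at most $C/n$. If $\varepsilon_1$ is small, all its windows are calm, and its steps are $1+O(n^{-1/2})$. By Lemma \ref{lm:decay}(i), on each of its $m$ turns the orbit visits the $1/8$-neighborhoods of $-1,0,\dots,M+1$ in succession.

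\emph{Two vertices nearly coincide.} The point $z_i=x_{i+b}-an$ is the next vertex to the right of $x_i$ on the circle. The $s$ intervals $[x_i,z_i]$ tile the circle, so exactly one of them contains the point $1/2$. On the other $m-1$ turns, which are consecutive, $x_i$ and $z_i$ are near $0$ at the same time. They therefore stay near the same integers from $-1$ to $M+1$. Between these passages both are free.

So Lemma \ref{lm:decay}(ii) applies to a stretch with $(m-1)\lfloor M/\ell\rfloor\ge cs/\ell$ pinned windows. On it $\sum e_i\le Cs$. Since $\ell\le s$, some index $i$ in the middle window satisfies
$$
z_i-x_i\le Cs^{3/2}e^{-cs/\ell}.
$$
Move $x_{i+b}=z_i+an$ to $x_i+an$. This changes the action by $O(z_i-x_i)$. It splits the polygon into two closed ones, of types $(a,b)$ and $(m-a,s-b)$. Now (\ref{eq:farey}) gives (\ref{eq:b}).
\proofend

\subsection{Proof of Theorem \ref{thm:sharp}(c)}

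We corrugate infinitely many disjoint arcs of the circle, one at a time. Suppose that we have a smooth oval, $C^2$-close to the unit circle, with $h\equiv1$ on the next arc. Place the cutoff $\chi$ inside this arc, with $M=\lfloor\vartheta n\rfloor$ for a fixed small $\vartheta>0$. Take $\ell=\lceil\Theta n^{r/2-1}\rceil$ with $\Theta$ large and fixed. The perturbation has $C^r$ norm $O(\Theta^{-2})$, and $M/\ell\to\infty$ as $n\to\infty$ because $r<4$.

We show that for each large $n$ there is $q\asymp n$ with
\begin{equation}\label{eq:c}
D_{1,q}\le e^{-cM/\ell}.
\end{equation}
For large $n$ the right side is less than $\exp(-\varepsilon_qq^{2-r/2})$. Each $D_{1,q}$ is continuous in the Hausdorff metric. So, if $\Theta$ grows fast enough from one arc to the next, the ovals converge in $C^r$, and the limit satisfies all these inequalities.

\emph{Choice of $q$.} For each $q$, choose a minimizer of type $(1,q)$, and let $\nu(q)$ be the number of its vertices in $[0,M]$. Then $\nu(q+1)\le\nu(q)+2$. Otherwise, with $\nu=\nu(q)$, we could label the $q$-gon and the $(q+1)$-gon so that $x_1,\dots,x_\nu$ and $z_{-1},\dots,z_{\nu+1}$ lie in $[0,M]$. Then $z_0>x_0$, $z_{\nu+1}<x_{\nu+1}$ and $z_q>x_q$, contrary to Aubry's lemma.

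By Lemma \ref{lm:steps}, $\nu(q)\asymp qM/n$ for $q$ of order $n$. Hence some $q\asymp n$ has $M+3\le\nu(q)\le M+4$. Let $x_1,\dots,x_\nu$ be the corresponding vertices. From the first to the last, $x_i-i$ drops by at least $2$ and at most $C$. Compare this segment with one that drifts onto the integers in its first window and off them in its last. This shows that its action is $O(1/\ell)$. In particular, $|t_i-1|<1/3$.

\emph{Removing a vertex.} Put $j=\lfloor x_1\rfloor-1$. Let $l$ be the first index with $x_l-l\le j-1$, and let $k<l$ be the last index before it with $x_k-k\ge j$. Then $l\ge k+3$. Consider the two sequences
$$
k+j,\ x_{k+1},\dots,x_{l-1},\ l+j-1\qquad\text{and}\qquad x_k,\ k+j+1,\dots,l+j-2,\ x_l.
$$
Both lie in $[0,M]$. The first is a kink; let $\mathcal E$ be its action. The second joins $x_k$ to $x_l$ with one edge fewer than the minimizer. Apply (\ref{eq:cross}) at both ends, with the zero-action edges $(k+j,k+j+1)$ and $(l+j-2,l+j-1)$. It shows that the sum of the two actions is at most the action of $x_k,\dots,x_l$. So we can remove a vertex and lower the action by at least $\mathcal E$.

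\emph{Adding a vertex.} Divide $x_1,\dots,x_\nu$ into windows. Only $O(1)$ of them are not calm, so there is a run of at least $cM/\ell$ calm ones. By Lemma \ref{lm:decay}(i) and (iii), we can turn the middle of this run into $N\ge cM$ unit steps between integers, at a cost of at most $Ce^{-cM/\ell}$. Replace these steps by the kink of length $N$ from Lemma \ref{lm:kink}. This adds a vertex, and raises the original action by at most $\mathcal E+Ce^{-cM/\ell}$.

Both changes take place inside $[0,M]$ with fixed ends, so the terms discarded in the definition of $L$ cancel in their sum. Thus $D_{1,q}\le C\tau^3e^{-cM/\ell}$, which proves (\ref{eq:c}).
\proofend

\subsection{Remarks and questions}

An open interval of length $d$ contains a fraction with denominator at most $1+1/d$. So Theorem \ref{thm:twist} gives $\sigma_2-\sigma_1\ge\exp(-C/(\om_2-\om_1))$ on compact intervals of rotation numbers. In other words, the derivative of Mather's $\alpha$-function, the Legendre transform of $\beta$, has there the modulus of continuity $C/|\log(\sigma_2-\sigma_1)|$.

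Some questions remain open. We have not determined the best constant in (\ref{eq:general}), nor the best constants in the exponents. Theorem \ref{thm:lower} covers all rotation numbers below $1/2$, but our examples have small ones. Finally, for $r>4$ we prove optimality only when $p$ divides $q-1$. For other pairs we expect KAM curves to interfere, so that the answer should depend on finer Diophantine properties of $p/q$.

\end{document}
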